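\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{T}^n\times\mathbb{R}^n}
\newcommand{\Hb}{\overline{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\osc}{osc}

\title{The Graph Theorem for Mather Measures\\ of Non Convex Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

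\begin{document}
\maketitle

\begin{abstract}
Mather measures with dissipation were constructed by Cagnetti, Gomes and Tran for smooth non convex
Hamiltonians satisfying a growth condition. Here it is proved that, for an arbitrary $C^1$ Hamiltonian,
every Lipschitz viscosity solution of the cell problem carries such a measure on the closure of the
graph of its gradient. The dissipation identity is shown to characterize the stationary laws of
Hamilton's equations with a martingale added to the momentum. On the convexified graphs, Mather
measures yield a comparison principle and, for superlinear Hamiltonians, realize every rotation vector.
For all quasiconvex Hamiltonians they can be chosen invariant. Examples show that the closure, the
convexification and the Lipschitz hypothesis are needed where they appear.
\end{abstract}

\section{Introduction}

Let $H:\X\to\R$ be a Hamiltonian of class $C^1$, where $\T^n=\R^n/\mathbb{Z}^n$.
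Aubry--Mather theory relates the long time behavior of Hamilton's ODE
\begin{equation}\label{HE}
\dot\bx=-D_pH(\bx,\bp),\qquad \dot\bp=D_xH(\bx,\bp)
\end{equation}
to the \emph{cell problem}
\begin{equation}\label{cell}
H(x,P+Du(x))=c\quad\text{in }\T^n,
\end{equation}
in which $P\in\R^n$ is given, while $u$ and $c\in\R$ are unknown.
If $H$ and $u$ are smooth, the graph of $P+Du$ is invariant under \eqref{HE}, and averaging along an
orbit produces an invariant measure on this graph. Smooth solutions are exceptional, however,
and one has to work with the following notion.

\begin{defn}
Let $D^+u(x)$ (resp.\ $D^-u(x)$) be the set of vectors $D\psi(x)$, where $\psi$ is $C^1$ and $u-\psi$
has a local maximum (resp.\ minimum) at $x$. A Lipschitz function $u$ on $\T^n$ is a (viscosity)
\emph{subsolution} of \eqref{cell} if $H(x,P+q)\le c$ whenever $q\in D^+u(x)$, a \emph{supersolution}
if $H(x,P+q)\ge c$ whenever $q\in D^-u(x)$, and a \emph{solution} if it is both.
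\end{defn}

Notice that we make Lipschitz continuity part of the definition. We shall use a standard fact,
obtained by maximizing $u(x)-v(y)-|x-y|^2/\varepsilon$ and letting $\varepsilon\to0$ (see \cite{CL}).
If $G_1,G_2$ are continuous, $u$ is a subsolution of $G_1(x,Du)=0$ and $v$ is a supersolution of
$G_2(x,Dv)=0$, then
\begin{equation}\label{touch}
G_1(\bar x,q)\le0\le G_2(\bar x,q)\quad\text{for some $q\in\R^n$ and some maximum point $\bar x$ of $u-v$.}
\end{equation}
In particular, \eqref{cell} has a solution for at most one constant $c$, denoted by $\Hb(P)$.
By a theorem of Lions, Papanicolaou and Varadhan \cite{LPV}, solutions exist for every $P$ when $H$ is
\emph{coercive}, that is, when $\min_xH(x,p)\to+\infty$ as $|p|\to\infty$.

\subsection{Known results: the convex case}

Suppose that $H$ is smooth and superlinear, with $D^2_{pp}H>0$. Written in Hamiltonian coordinates, the
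action minimizing measures of Mather \cite{Mat} and Ma\~n\'e \cite{Man} are the probability measures
$\mu$ on $\X$ such that
\begin{itemize}
\item[(a)] $H=\Hb(P)$ on $\supp\mu$;
\item[(b)] $\int(p-P)\cdot D_pH\,d\mu=0$;
\item[(c)] $\int D_pH\cdot D\psi(x)\,d\mu=0$ for every $\psi\in C^1(\T^n)$;
\end{itemize}
see \cite[Section 1.1]{CGT}. Let $\{\phi,H\}:=D_p\phi\cdot D_xH-D_x\phi\cdot D_pH$.
These measures have four basic properties (see \cite{Mat,F,EG,MT}):
\begin{itemize}
\item[(1)] they are \emph{invariant}: $\int\{\phi,H\}\,d\mu=0$ for every $\phi\in C^1_c(\X)$;
\item[(2)] they are carried by the graph of $P+Du$, for every solution $u$ (the \emph{graph theorem});
\item[(3)] two solutions which agree on the projections of their supports agree everywhere;
\item[(4)] as $P$ varies, their \emph{rotation vectors} $\rho(\mu):=\int D_pH\,d\mu$ fill $\R^n$.
\end{itemize}

\subsection{The non convex case}

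Without convexity there is no action to minimize. Following Cagnetti, Gomes and Tran \cite{CGT},
we take (a)--(c) as a definition.

\begin{defn}
Let $\mu$ be a compactly supported probability measure on $\X$. It is a \emph{Mather measure} for $P$
if it satisfies (a)--(c). It is \emph{dissipative} if there is a compactly supported, symmetric,
positive semidefinite matrix $m=(m_{kj})$ of finite Borel measures such that
\begin{equation}\label{diss}
\int\{\phi,H\}\,d\mu+\int\phi_{p_kp_j}\,dm_{kj}=0\qquad\text{for every }\phi\in C^2_c(\X).
\end{equation}
\end{defn}

Repeated indices are summed. The matrix $m$ is called a \emph{dissipation measure}; the case $m=0$,
which is invariance, is allowed. The following result was obtained by vanishing viscosity and
the adjoint method of Evans \cite{Ev}.

\begin{thm}[{See \cite[Theorem 5.1]{CGT}}]\label{old}
Let $H$ be smooth, and assume that
\begin{equation}\label{H3}
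\tfrac12|H(x,p)|^2+D_xH(x,p)\cdot p\to+\infty\quad\text{as }|p|\to\infty,\text{ uniformly in }x.
\end{equation}
Then for every $P$ the cell problem has a solution, and a dissipative Mather measure exists.
\end{thm}

In \cite{CGT}, properties (1) and (2) are proved for special classes of Hamiltonians, notably the
uniformly quasiconvex ones, and a counterexample to (1) is sketched. For general $H$, the
substitute for (2) obtained there is the scalar relation $D_pH\cdot(p-P-Du)=0$ on $\supp\mu$, under
the assumption that $u$ is $C^1$. Guerra-Velasco \cite{GV} gave a time periodic version of
Theorem~\ref{old}. By symplectic methods, Viterbo \cite{Vit} and Vichery \cite{Vic} constructed invariant
measures with prescribed rotation vectors. These are attached to the symplectic homogenization of $H$,
not to viscosity solutions, and \cite{Vit} explicitly leaves aside the graph theorem.
We are thus led to three questions.
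\begin{itemize}
\item\textbf{Question 1:} Given a solution $u$, is there a Mather measure on the graph of $P+Du$?
\item\textbf{Question 2:} Which dynamics preserves a dissipative measure?
\item\textbf{Question 3:} Do properties (3) and (4) survive?
\end{itemize}

Unless otherwise stated, our only assumption on the Hamiltonian is $H\in C^1(\X)$.
For a Lipschitz function $u$ and fixed $P$, let
\[
\Sigma_u:=\text{the smallest closed set containing $(x,P+Du(x))$ for a.e.\ }x\in\T^n,
\]
and let $K_u$ be obtained from $\Sigma_u$ by taking the convex hull in each fiber $\{x\}\times\R^n$.
The set $\Sigma_u$ is contained in the closure of the graph of $P+Du$. If $u$ is $C^1$, both sets
coincide with this graph.

Our main result, Theorem~\ref{main}, answers Question 1:
\begin{quote}
\emph{for every solution $u$ of the cell problem there is a dissipative Mather measure with
$\supp\mu\subset\Sigma_u$ and $\supp m\subset K_u$.}
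\end{quote}
No growth, coercivity or convexity condition is required. The statement fails for solutions that are
merely continuous (Section~\ref{exLip}). Nor can $\Sigma_u$ be replaced by the graph itself: in
Section~\ref{counter} we give an analytic Hamiltonian whose only dissipative Mather measure
has two atoms in the same fiber.

Question 2 is answered in Theorem~\ref{dyn}. The dissipative measures are exactly the stationary laws of
\begin{equation}\label{SDE}
\dot\bx=-D_pH(\bx,\bp),\qquad d\bp=D_xH(\bx,\bp)\,dt+dM,\qquad M\text{ a martingale}.
\end{equation}
Moreover, from every $x\in\T^n$ there starts a solution of \eqref{SDE} which stays in $\Sigma_u$ for all
times and calibrates $u$. This extends the calibrated curves of weak KAM theory to all $C^1$ Hamiltonians.

The answer to Question 3 is positive. Any two solutions $u,v$ share a dissipative Mather measure on
$K_u\cap K_v$, lying over the maximum set of $u-v$, and this gives (3) (Theorem~\ref{comp}).
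Three solutions need not share one (Section~\ref{exTwo}). However, for coercive $H$ the solution becomes
unique after adding a generic potential (Theorem~\ref{generic}). Every sub- or supergradient of $\Hb$
at $P$ is the rotation vector of a dissipative Mather measure on $K_u$, and this gives (4) for
superlinear $H$ (Theorem~\ref{rot}). Finally, if $H$ is quasiconvex, with no strictness or uniformity,
then $K_u$ carries an invariant Mather measure (Theorem~\ref{qc}). In none of
Theorems~\ref{comp}, \ref{rot} and \ref{qc} can $K_u$ be replaced by $\Sigma_u$ (Section~\ref{Ex}).

We do not regularize the equation, and we make no claim about the support of the particular measures
selected by vanishing viscosity. Instead, we observe that \eqref{diss} is equivalent to an inequality
for test functions convex in $p$, and that this inequality is dual to a maximum principle for $Du$.
The latter is proved by doubling variables with the Legendre transform of the test function, in the spirit
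of the weak Bernstein method of Barles \cite{Bar}. For convex Hamiltonians, Mather measures were
derived from comparison by duality in \cite{IMT}.

\section{Dissipation measures and convex test functions}

Let $\cC$ be the cone of all $\phi\in C^1(\X)$ that are convex in $p$. Mollifying and adding
$\varepsilon|p|^2$, we see that each $\phi\in\cC$ is a limit, in $C^1$ on compact sets, of smooth functions
uniformly convex in $p$. For $K\subset\X$ we write $K(x):=\{p:(x,p)\in K\}$.

\begin{prop}\label{dual}
Let $K\subset\X$ be compact, with $K(x)$ convex for every $x$, and let $\mu$ be a probability measure
on $K$. Then $\mu$ is dissipative if and only if
\begin{equation}\label{ineq}
\int\{\phi,H\}\,d\mu\le0\qquad\text{for every }\phi\in\cC.
\end{equation}
In this case \eqref{diss} holds with $\supp m\subset K$.
\end{prop}

\begin{proof}
If $\mu$ is dissipative, \eqref{ineq} follows for smooth $\phi\in\cC$ by cutting off away from the supports
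of $\mu$ and $m$, and then for all $\phi\in\cC$ by approximation.

Conversely, suppose that $\Lambda(\phi):=-\int\{\phi,H\}\,d\mu$ is nonnegative on $\cC$, and set
$a:=\Lambda(|p|^2/2)\ge0$. On the space of continuous symmetric matrix fields $A$ on $\X$ vanishing at
infinity, consider the sublinear functional $N(A):=\sup\lambda_{\max}(A)\ge0$. For $\phi\in C^2_c$ the
function $N(D^2_{pp}\phi)|p|^2/2-\phi$ belongs to $\cC$, so that
\[
\Lambda(\phi)\le aN(D^2_{pp}\phi).
\]
The map $\phi\mapsto D^2_{pp}\phi$ is injective on $C^2_c$. By the Hahn--Banach theorem,
$D^2_{pp}\phi\mapsto\Lambda(\phi)$ extends to a linear functional dominated by $aN$. The extension is bounded,
and it is nonnegative on fields $A\ge0$, because for these $N(-A)=0$. Hence it is represented by a
positive semidefinite matrix $m$ of finite measures, and \eqref{diss} holds. Applying \eqref{diss} to
$\chi(p/R)\phi$, with $\chi$ a cutoff function, and letting $R\to\infty$, we extend it by dominated
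convergence to every $\phi\in C^2$ with $D^2_{pp}\phi$ bounded.

To locate the support we argue as in \cite[Section 6]{CGT}. Let $(x_0,p_0)\notin K$. Since $K(x_0)$ is compact
and convex, it lies in an open ball $B(b,r)$ whose closure misses $p_0$. By compactness,
$K(x)\subset B(b,r)$ for $x$ in an open neighborhood $U$ of $x_0$. Take $0\le\eta\in C^2_c(U)$ with
$\eta(x_0)>0$, and $g\in C^2([0,\infty))$ with $g=0$ on $[0,r]$ and $0<g''\le1$ on $(r,\infty)$.
The function $\phi=\eta(x)g(|p-b|)$ vanishes near $K$, so $\int\phi_{p_kp_j}\,dm_{kj}=0$.
Since $D^2_{pp}\phi$ is positive semidefinite everywhere and positive definite at $(x_0,p_0)$,
the measure $m$ vanishes near that point.
\end{proof}

For $\phi\in C^1(\X)$ and $\kappa\in\R$ we set
\[
\cL(\phi,\kappa):=\{\phi,H\}+\kappa\,(p-P)\cdot D_pH.
\]
When $u$ is a smooth solution, this is the derivative of $\phi-\kappa u$ along \eqref{HE} on the graph
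of $P+Du$.

\begin{cor}\label{crit}
A probability measure $\mu$ with compact support in $\{H=\Hb(P)\}$ is a dissipative Mather measure for $P$
if and only if $\int\cL(\phi,\kappa)\,d\mu\le0$ for every $(\phi,\kappa)\in\cC\times\R$.
\end{cor}

\begin{proof}
The condition amounts to \eqref{ineq} together with (b), and \eqref{ineq} with $\phi=\pm\psi(x)$ gives (c).
Apply Proposition~\ref{dual}, with $K$ the product of $\T^n$ and a large closed ball.
\end{proof}

All our Mather measures will come from the next lemma.

\begin{lem}\label{sep}
Let $Z$ be a compact metric space and let $\mathcal F\subset C(Z)$ be a nonempty convex set. If each
$f\in\mathcal F$ is nonpositive at some point, there is a probability measure $\mu$ on $Z$ with
$\int f\,d\mu\le0$ for every $f\in\mathcal F$.
\end{lem}

\begin{proof}
The set $\mathcal F$ does not meet the open convex cone $O$ of strictly positive functions. Hence there are
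a signed measure $\mu\ne0$ and $\alpha\in\R$ with $\int f\,d\mu\le\alpha<\int g\,d\mu$ for $f\in\mathcal F$, $g\in O$.
As $O$ is a cone, $\mu\ge0$ and $\alpha\le0$. It remains to normalize $\mu$.
\end{proof}

\section{A maximum principle for the gradient}

We need some properties of the Clarke gradient $\partial u$ of a Lipschitz function
(see \cite[Sections 2.1 and 2.5]{Cl}). It has closed graph and compact convex values, it contains
$D^\pm u$, and
\begin{equation}\label{clarke}
\limsup_{y\to x,\ t\downarrow0}\frac{u(y+tw)-u(y)}{t}=\max_{q\in\partial u(x)}q\cdot w .
\end{equation}
Moreover, $\partial u(x)$ is the convex hull of the limits of $Du(x_k)$, where $x_k\to x$ are points of
differentiability outside any prescribed null set. Therefore
\[
K_u(x)=\co\Sigma_u(x)=P+\partial u(x).
\]
In particular $K_u$ is compact, and the extreme points of $K_u(x)$ belong to $\Sigma_u(x)$.

\begin{prop}\label{maxp}
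Let $u$ be a solution of \eqref{cell} and let $(\phi,\kappa)\in\cC\times\R$. Then the maximum of
$\phi(x,p)-\kappa u(x)$ over $K_u$ is attained at some point of $\Sigma_u$ where $\cL(\phi,\kappa)\le0$.
\end{prop}

This is case (ii) of the following lemma, whose other cases will be used in Sections~\ref{secComp}
and~\ref{secRot}.

\begin{lem}\label{double}
Let $u$ be a subsolution of \eqref{cell}. Let $Q\in\R^n$, $t_k\downarrow0$ and $\gamma_k\to\gamma\in\R$, and
let $v_k$ be supersolutions of
\[
H(x,P+t_kQ+Dv_k)=c+t_k\gamma_k.
\]
Then for every $(\phi,\kappa)\in\cC\times\R$ there is $(\bar x,\bar p)\in K_u$ such that
\begin{equation}\label{key}
H=c\quad\text{and}\quad\cL(\phi,\kappa)\le Q\cdot D_pH-\gamma\qquad\text{at }(\bar x,\bar p).
\end{equation}
If $Q=0$, and $\gamma_k=0$ and $v_k=v$ for all $k$, we can require in addition that:
\begin{itemize}
\item[(i)] $(\bar x,\bar p)\in K_v$ and $\bar x$ maximizes $u-v$;
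\item[(ii)] if $v=u$, then $(\bar x,\bar p)$ belongs to $\Sigma_u$ and maximizes $\phi-\kappa u$ over $K_u$.
\end{itemize}
\end{lem}

\begin{proof}
After a translation in $p$ we may assume $P=0$. By compactness, all the conclusions are stable when $\phi$
converges in $C^1$ on compact sets. So we may also assume that $\phi$ is smooth and uniformly convex in $p$.
Its Legendre transform
\begin{equation}\label{leg}
\ell(y,w):=\max_{q\in\R^n}\{q\cdot w-\phi(y,q)\}
\end{equation}
is smooth, and superlinear in $w$ uniformly in $y$. The unique maximizer in \eqref{leg} is $q=D_w\ell(y,w)$,
and it satisfies
\[
w=D_p\phi(y,q),\qquad D_y\ell(y,w)=-D_x\phi(y,q).
\]

Take $k$ so large that $|\kappa t_k|<1/2$, and let $(y_k,w_k)$ maximize
\[
\Psi_k(y,w):=(1-\kappa t_k)\,u(y+t_kw)-v_k(y)-t_k\,\ell(y,w)
\]
over $\X$. Set $x_k:=y_k+t_kw_k$ and $q_k:=D_w\ell(y_k,w_k)$. Lifting to $\R^n$, we regard $\Psi_k$ as a function
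of $x=y+t_kw$ and $y$. Varying these two variables separately, we find
\begin{equation}\label{jets}
\frac{q_k}{1-\kappa t_k}\in D^+u(x_k),\qquad q_k+t_kD_x\phi(y_k,q_k)\in D^-v_k(y_k).
\end{equation}
Since $u$ is Lipschitz, $q_k$ is bounded. Along a subsequence, $(y_k,q_k)\to(\bar x,\bar p)$ and
$w_k\to\bar w:=D_p\phi(\bar x,\bar p)$. Then $x_k\to\bar x$, and $(\bar x,\bar p)\in K_u$ by \eqref{jets}.
The viscosity inequalities read
\[
H\Big(y_k+t_kw_k,\frac{q_k}{1-\kappa t_k}\Big)\le c,\qquad
H\big(y_k,\,q_k+t_kD_x\phi(y_k,q_k)+t_kQ\big)\ge c+t_k\gamma_k .
\]
In the limit they give $H(\bar x,\bar p)=c$. Now expand both left-hand sides to first order at $(y_k,q_k)$.
The errors are $o(t_k)$, because $DH$ is uniformly continuous on compact sets. Subtracting, dividing by
$t_k$ and passing to the limit, we obtain
\[
D_xH\cdot\bar w+\kappa\,\bar p\cdot D_pH-D_pH\cdot(D_x\phi+Q)\le-\gamma\qquad\text{at }(\bar x,\bar p),
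\]
which is \eqref{key}.

Let us prove (i). The second inclusion in \eqref{jets} gives $(\bar x,\bar p)\in K_v$. Letting $k\to\infty$ in
$\Psi_k(y_k,w_k)\ge\Psi_k(y,0)$, we get $(u-v)(\bar x)\ge(u-v)(y)$ for every $y$.

Finally, let $v=u$, so that
\[
\frac{\Psi_k(y,w)}{t_k}=\frac{u(y+t_kw)-u(y)}{t_k}-\kappa u(y+t_kw)-\ell(y,w).
\]
By convexity, $S:=\max_{K_u}(\phi-\kappa u)=\max_{\Sigma_u}(\phi-\kappa u)$.
If $u$ is differentiable at $y$ and $w=D_p\phi(y,Du(y))$, then
$\Psi_k(y,w)/t_k\to\phi(y,Du(y))-\kappa u(y)$. Taking the supremum over such $y$ gives
\[
\liminf_{k\to\infty}\Psi_k(y_k,w_k)/t_k\ge S.
\]
On the other hand, $u(y_k+t_kw_k)=u(y_k+t_k\bar w)+o(t_k)$. By \eqref{clarke} and \eqref{leg}, there is
$p^*\in K_u(\bar x)$ such that
\[
\limsup_{k\to\infty}\frac{\Psi_k(y_k,w_k)}{t_k}
\le p^*\cdot\bar w-\ell(\bar x,\bar w)-\kappa u(\bar x)
\le\phi(\bar x,p^*)-\kappa u(\bar x)\le S .
\]
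Hence equality holds throughout. In particular $p^*$ is the maximizer in \eqref{leg} at $(\bar x,\bar w)$,
that is, $p^*=\bar p$. Thus $\phi(\bar x,\bar p)-\kappa u(\bar x)=S$. Since $\bar p$ maximizes the strictly
convex function $\phi(\bar x,\cdot)$ over $K_u(\bar x)$, it is an extreme point of this set, and therefore
$(\bar x,\bar p)\in\Sigma_u$.
\end{proof}

\section{Existence of Mather measures on the graph of a solution}

We can now prove our main result.

\begin{thm}\label{main}
Let $H\in C^1(\X)$ and $P\in\R^n$, and let $u$ be any Lipschitz viscosity solution of the cell problem.
Then there exist a Mather measure $\mu$ for $P$ and a symmetric, positive semidefinite matrix $m$ of
finite Borel measures which satisfy \eqref{diss} and
\[
\supp\mu\subset\Sigma_u\subset\overline{\{(x,P+Du(x)):u\text{ is differentiable at }x\}},
\qquad\supp m\subset K_u .
\]
\end{thm}

\begin{proof}
The functions $\cL(\phi,\kappa)$, with $(\phi,\kappa)\in\cC\times\R$, form a convex subset of $C(\Sigma_u)$.
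By Proposition~\ref{maxp}, each of them is nonpositive somewhere on $\Sigma_u$. Lemma~\ref{sep} provides a
probability measure $\mu$ on $\Sigma_u$ for which they all have nonpositive integral.
The equation holds at every point of differentiability of $u$, so $H=\Hb(P)$ on $\Sigma_u$.
By Corollary~\ref{crit}, $\mu$ is a dissipative Mather measure.
Proposition~\ref{dual} with $K=K_u$ gives $m$.
\end{proof}

The theorem applies for every $P$ when $H$ is coercive, and also under the hypotheses of
Theorem~\ref{old}. It covers Lipschitz solutions of time periodic problems as well, through the
Hamiltonian $p_0+H(t,x,p)$ on $\T^{n+1}\times\R^{n+1}$.

\begin{rem}
It is asked in \cite{CGT} whether coercivity can replace \eqref{H3}. For smooth $H$ this is true even for
the vanishing viscosity construction. Let $C_0:=\max|H(\cdot,P)|$, and let $H>C_0+1$ for $|p-P|\ge R$.
Choose a smooth $\tilde H$ with the same property, equal to $H$ for $|p-P|\le R$ and to $|p|^2$ for large $|p|$.
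Then $\tilde H$ satisfies \eqref{H3}, so by \cite[Section 2]{CGT} the equation
$-\frac{\varepsilon^2}2\Delta u^\varepsilon+\tilde H(x,P+Du^\varepsilon)=c^\varepsilon$ has a smooth solution
for small $\varepsilon$. Evaluating at the extrema of $u^\varepsilon$ gives $|c^\varepsilon|\le C_0$.
At a maximum point of $|Du^\varepsilon|$, the differentiated equation yields
$\frac{\varepsilon^2}2|D^2u^\varepsilon|^2\le-D_x\tilde H\cdot Du^\varepsilon\le C$, since $D_x\tilde H$ has compact
support. At that point $|\tilde H-c^\varepsilon|=\frac{\varepsilon^2}2|\Delta u^\varepsilon|\le C'\varepsilon$.
Thus for small $\varepsilon$ we have $|Du^\varepsilon|<R$ everywhere, and $u^\varepsilon$ solves the equation
with $H$ itself. This is the uniform bound for which \eqref{H3} is used in \cite{CGT}.
\end{rem}

\section{Stochastic characteristics}

In this section we give a dynamical meaning to \eqref{diss} and to Proposition~\ref{maxp}.

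\begin{defn}
A \emph{martingale characteristic} is a process $\bz_t=(\bx_t,\bp_t)$, $t\ge0$, with values in a compact
subset of $\X$ and c\`adl\`ag paths (right continuous, with left limits), such that $\bx$ is Lipschitz,
$\dot\bx_t=-D_pH(\bz_t)$ for a.e.\ $t$, and $\bp_t-\int_0^tD_xH(\bz_s)\,ds$ is a martingale.
\end{defn}

In contrast with the approximating diffusions of \cite[Section 3]{CGT}, there is no noise in the position,
and the momentum may jump.

\begin{thm}\label{dyn}
\begin{itemize}
\item[(i)] A compactly supported probability measure on $\X$ is dissipative if and only if it is the law
of $\bz_0$ for some stationary martingale characteristic $\bz$.
\item[(ii)] Let $u$ be a solution of \eqref{cell} and let $(x,p)\in K_u$. There is a martingale characteristic
with values in $\Sigma_u$ such that $\bx_0=x$, $E[\bp_0]=p$ and, almost surely,
\begin{equation}\label{calib}
u(x)-u(\bx_t)=\int_0^t(\bp_s-P)\cdot D_pH(\bz_s)\,ds\qquad\text{for every }t\ge0 .
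\end{equation}
\end{itemize}
\end{thm}

Part (i) is an analog of Echeverr\'ia's theorem, and part (ii) of the construction of processes from the
positive maximum principle (see \cite[Chapter 4]{EK}). Here the generator is not prescribed, and we only have
inequalities on a cone. We first prove a compactness lemma of the type introduced in \cite{MZ}.

\begin{lem}\label{limit}
Let $Y\subset\R^d$ be compact and $b\in C(Y;\R^d)$. For $h=2^{-k}$, $k\in\mathbb N$, let $(y^h_j)_{j\ge0}$ be
random variables in $Y$ such that
\begin{equation}\label{chain}
E\big[\,y^h_{j+1}-h\,b(y^h_{j+1})\,\big|\,y^h_0,\dots,y^h_j\,\big]=y^h_j ,
\end{equation}
and suppose $E[y^h_0]\to\bar y$ as $h\to0$. Then there is a c\`adl\`ag process $y$ in $Y$ such that
$E[y_0]=\bar y$ and $y_t-\int_0^tb(y_s)\,ds$ is a martingale. If all the sequences $y^h$ are stationary with
the same marginal $\nu$, then $y$ is stationary with marginal $\nu$.
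\end{lem}

\begin{proof}
Let $I^h_j:=h\sum_{i=1}^jb(y^h_i)$, so that $N^h_j:=y^h_j-I^h_j$ is a martingale. Let $\mathbb D$ be the set of
nonnegative dyadic rationals. The families $(y^h_{\lfloor r/h\rfloor},I^h_{\lfloor r/h\rfloor})_{r\in\mathbb D}$
take values in a fixed countable product of compact sets. Along a subsequence they converge in law to
some $(\tilde y_r,I_r)_{r\in\mathbb D}$. The paths of $I$ are Lipschitz, and extend to $[0,\infty)$.
Testing against continuous functions of finitely many coordinates, we see that
$(\tilde y_r-I_r)_{r\in\mathbb D}$ is a martingale in the filtration of $(\tilde y,I)$.
By Doob's regularization theorem \cite[Section II.2]{RY}, the right limits
$y_t:=\lim_{r\downarrow t}\tilde y_r$ exist almost surely for all $t$, and $y_t-I_t$ is a c\`adl\`ag martingale.
Since $E[\tilde y_r]=\bar y+O(r)$, we have $E[y_0]=\bar y$. In the stationary case, $\tilde y$ has marginal $\nu$
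and its law is invariant under dyadic shifts. The same then holds for $y$, and for all shifts by right
continuity.

It remains to identify $I$. Let $\delta\ge h$ be a negative power of $2$, and let $r$ be a multiple of $\delta$.
Denote by $i^*$ the least multiple of $\delta/h$ with $i^*\ge i$. Since martingale increments are orthogonal,
\[
h\sum_{i=1}^{r/h}E|y^h_{i^*}-y^h_i|^2
\le2\delta\,E|N^h_{r/h}-N^h_0|^2+2r\delta^2\|b\|_\infty^2\le C_r\delta .
\]
For each $\eta>0$ there is $C_\eta$ with $|b(y)-b(y')|\le\eta+C_\eta|y-y'|^2$ on $Y$. Hence, letting $h\to0$,
\[
E\Big|I_r-\delta\sum_{l=1}^{r/\delta}b(\tilde y_{l\delta})\Big|\le r\eta+C_\eta C_r\delta .
\]
The Riemann sum equals $\int_0^rb(\tilde y_{\delta\lceil s/\delta\rceil})\,ds$, which tends to
$\int_0^rb(y_s)\,ds$ as $\delta\to0$ by dominated convergence. As $\eta$ is arbitrary,
$I_r=\int_0^rb(y_s)\,ds$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dyn}]
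Consider the embedding $e(x):=(\cos2\pi x_i,\sin2\pi x_i)_{i=1}^n$ of $\T^n$ into $\R^{2n}$, and set
\[
F(x,p):=(e(x),p),\qquad B:=\{F,H\}=(-De\,D_pH,\ D_xH).
\]
We claim that a c\`adl\`ag process $\bz$ in a compact set, such that $F(\bz_t)-\int_0^tB(\bz_s)\,ds$ is a martingale,
is a martingale characteristic. Indeed, let $N_t:=e(\bx_t)-e(\bx_0)+\int_0^tDe(\bx_s)D_pH(\bz_s)\,ds$.
Since $|e|^2=n$ and $e^TDe=0$, integration by parts gives
\[
0=|e(\bx_t)|^2-|e(\bx_0)|^2=2\int_0^te(\bx_{s-})\cdot dN_s+[N]_t ,
\]
where $[N]$ is the sum of the quadratic variations of the components. Taking expectations we get
$N\equiv0$. Hence $\bx$ is Lipschitz and $\dot\bx=-D_pH(\bz)$ a.e., as claimed.

(i) Let $\mu$ be dissipative. Set $Y:=F(\supp\mu)$, $b:=B\circ F^{-1}$, $\nu:=F_\#\mu$ and
$\nu_h:=(\mathrm{id}-hb)_\#\nu$. If $\Theta$ is smooth and convex on $\R^{3n}$, then $\Theta\circ F\in\cC$, and
by \eqref{ineq}
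\[
\int\Theta\,d\nu_h=\int\Theta(F-hB)\,d\mu\ge\int\Theta(F)\,d\mu-h\int\{\Theta\circ F,H\}\,d\mu\ge\int\Theta\,d\nu .
\]
By mollification this holds for all convex $\Theta$. Strassen's theorem \cite{St} states that, under this
condition, there are random variables $\xi,\xi'$ with laws $\nu,\nu_h$ and $E[\xi'|\xi]=\xi$.
Disintegrating $\nu$ with respect to $\mathrm{id}-hb$, we can write $\xi'=\xi''-hb(\xi'')$ with $\xi''$ of
law $\nu$. The stationary Markov chain whose consecutive pairs are distributed as $(\xi,\xi'')$ satisfies
\eqref{chain}. Lemma~\ref{limit} and the claim show that $\bz=F^{-1}(y)$ is the required process.

Conversely, let $\bz$ be a stationary martingale characteristic with marginal $\mu$, and let $\phi\in\cC$ be
smooth. Since $\bx$ is Lipschitz, the second order and jump terms in It\^o's formula for $\phi(\bz_t)$ involve
only the variable $p$, and are nonnegative. Thus
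$0=E[\phi(\bz_1)-\phi(\bz_0)]\ge\int\{\phi,H\}\,d\mu$, and \eqref{ineq} follows.

(ii) We append to $F$ the component $u(x)$, and to $B$ the component $-(p-P)\cdot D_pH$. For every
$a\in\R^{3n+1}$ we now have $a\cdot F=\phi-\kappa u$ and $a\cdot B=\cL(\phi,\kappa)$, with $\phi$ affine in $p$.
Proposition~\ref{maxp} gives
\[
\max_{\Sigma_u}a\cdot(F-hB)\ge\max_{K_u}a\cdot F ,
\qquad\text{and therefore}\qquad F(K_u)\subset\co\big((F-hB)(\Sigma_u)\big).
\]
So for each $z\in K_u$ we can choose a finitely supported probability measure $\pi^h_z$ on $\Sigma_u$ with
$\int(F-hB)\,d\pi^h_z=F(z)$. Let $(z^h_j)$ be the Markov chain with initial law $\pi^h_{(x,p)}$ and transitions
$\pi^h_z$. It has countably many states, so no question of measurability arises. The variables
$y^h_j=F(z^h_j)$ satisfy \eqref{chain} with $Y=F(\Sigma_u)$ and $b=B\circ F^{-1}$, and
$E[y^h_0]=F(x,p)+O(h)$.

Lemma~\ref{limit} yields a martingale characteristic in $\Sigma_u$ with $E[F(\bz_0)]=F(x,p)$. Then
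$E[\bp_0]=p$ and $E[e(\bx_0)]=e(x)$; as $|e|$ is constant, $\bx_0=x$ almost surely. Finally, the martingale
$u(\bx_t)+\int_0^t(\bp_s-P)\cdot D_pH(\bz_s)\,ds$ has Lipschitz paths. Hence it is constant, which is
\eqref{calib}.
\end{proof}

\section{Comparison and uniqueness}\label{secComp}

We denote by $\fM(u)$ the set of dissipative Mather measures for $P$ supported in $K_u$.
By Corollary~\ref{crit}, it is convex and weakly compact. The next result is known for convex Hamiltonians
(see \cite{F,MT}).

\begin{thm}\label{comp}
Assume that the cell problem has a solution. Let $u$ be a subsolution and $v$ a supersolution, with
$c=\Hb(P)$. Then there is $\mu\in\fM(u)\cap\fM(v)$ such that
\[
u(x)-v(x)=\max_{\T^n}(u-v)\qquad\text{for every }(x,p)\in\supp\mu .
\]
In particular, if $\int u\,d\mu\le\int v\,d\mu$ for every $\mu\in\fM(u)\cap\fM(v)$, then $u\le v$ on $\T^n$.
Two solutions $u,v$ that agree on the projected supports of these measures coincide.
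\end{thm}

\begin{proof}
Let $Z$ be the compact set of all $(x,p)\in K_u\cap K_v$ such that $H(x,p)=\Hb(P)$ and $x$ maximizes $u-v$.
By Lemma~\ref{double}(i), each $\cL(\phi,\kappa)$ with $\phi\in\cC$ is nonpositive somewhere on $Z$.
Lemma~\ref{sep} and Corollary~\ref{crit} give $\mu$. The other assertions follow from
$\max(u-v)=\int(u-v)\,d\mu$.
\end{proof}

The measure in Theorem~\ref{main} depends on $u$. We show next that generically this dependence disappears,
because there is only one solution up to constants. In the convex case this follows from \cite{Man};
for stochastic games with finitely many states see Hochart \cite{Ho}. The proof adapts Kenderov's
argument for monotone operators \cite{Ke}.

\begin{thm}\label{generic}
Let $H$ be coercive and $P\in\R^n$. For every $V$ in a residual subset of $C^\infty(\T^n)$, the cell problem for
$H(x,p)+V(x)$ has a unique solution up to constants. For such $V$, one dissipative Mather measure is
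supported in $\Sigma_u$ for all solutions $u$.
\end{thm}

\begin{proof}
Let $S(V)\subset C(\T^n)$ be the set of solutions for $H+V$ that vanish at $0$. It is nonempty, and by
coercivity its elements are equi-Lipschitz when $\|V\|_\infty$ stays bounded. By the stability of viscosity
solutions, $S$ is upper semicontinuous with compact values. Fort's theorem \cite{Fo} states that such a
map, from a Baire space to the nonempty compact subsets of a metric space, is lower semicontinuous
at each point of a residual set.

Let $V$ be such a point, let $u,v\in S(V)$, and let $\varepsilon>0$. Choose a smooth $f$ with
$\|f-(u-v)\|_\infty\le\varepsilon$. For small $t>0$ there is $w\in S(V-tf)$ with $\|w-v\|_\infty\le\varepsilon$.
Let $c$ and $d$ be the constants in the equations of $u$ and $w$. Applying \eqref{touch} twice, we find a
maximum point $x_1$ and a minimum point $x_2$ of $u-w$ such that
\[
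tf(x_1)\le c-d\le tf(x_2).
\]
Since $\|f-(u-w)\|_\infty\le2\varepsilon$, this gives $\osc(u-w)\le4\varepsilon$, and so
$\osc(u-v)\le6\varepsilon$. Hence $u=v$. The last assertion follows from Theorem~\ref{main}.
\end{proof}

\section{Rotation vectors}\label{secRot}

In this section we assume that
\begin{itemize}
\item[(S)] for every $P$ the cell problem has a solution, and these solutions can be chosen with Lipschitz
constants locally bounded in $P$.
\end{itemize}
This holds for every coercive $H$. By \eqref{touch}, it implies that $\Hb$ is locally Lipschitz.
For a solution $u$, consider the compact convex set $R(u):=\{\rho(\mu):\mu\in\fM(u)\}$.
Parts (ii) and (iii) below are counterparts, for the viscosity effective Hamiltonian, of results in \cite{Vit}.

\begin{thm}\label{rot}
Assume \textnormal{(S)}. For all $P,Q\in\R^n$ and every solution $u$ at $P$,
\begin{equation}\label{dini}
\min_{\rho\in R(u)}Q\cdot\rho\le\liminf_{t\downarrow0}\frac{\Hb(P+tQ)-\Hb(P)}t
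\le\limsup_{t\downarrow0}\frac{\Hb(P+tQ)-\Hb(P)}t\le\max_{\rho\in R(u)}Q\cdot\rho .
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $D^+\Hb(P)\cup D^-\Hb(P)\subset R(u)$; in particular $D\Hb(P)\in R(u)$ whenever it exists;
\item[(ii)] every element of the Clarke gradient $\partial\Hb(P)$ is the rotation vector of a dissipative
Mather measure for $P$;
\item[(iii)] if $\min_xH(x,p)/|p|\to+\infty$ as $|p|\to\infty$, then for every $\rho\in\R^n$ there is $P$ such
that $\rho\in R(u)$ for all solutions $u$ at $P$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\gamma$ be the upper limit in \eqref{dini}. Choose $t_k\downarrow0$ along which the difference quotients
$\gamma_k$ converge to $\gamma$, and let $v_k$ be solutions at $P+t_kQ$. By Lemmas~\ref{double} and~\ref{sep},
there is a probability measure $\mu$ on $K_u\cap\{H=\Hb(P)\}$ such that
\[
\int\cL(\phi,\kappa)\,d\mu\le Q\cdot\rho(\mu)-\gamma\qquad\text{for every }(\phi,\kappa)\in\cC\times\R .
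\]
The left-hand side is positively homogeneous in $(\phi,\kappa)$ and bounded above, hence nonpositive.
Thus $\mu\in\fM(u)$. The choice $(\phi,\kappa)=(0,0)$ gives $\gamma\le Q\cdot\rho(\mu)$, which is the upper bound.

For the lower bound, set $\check H(x,p):=-H(x,-p)$. This Hamiltonian satisfies (S), and $-u$ solves its cell
problem at $-P$ with constant $-\Hb(P)$. The reflection $(x,p)\mapsto(x,-p)$ maps the measures of $\fM(u)$
onto the corresponding ones for $\check H$, $-P$, $-u$, and preserves rotation vectors.
So it is enough to apply the upper bound to $\check H$ in the direction $-Q$.

If $\rho_0\in D^-\Hb(P)$, then \eqref{dini} gives $Q\cdot\rho_0\le\max_{\rho\in R(u)}Q\cdot\rho$ for every $Q$,
so that $\rho_0\in R(u)$. The case of $D^+\Hb(P)$ is symmetric, and (i) is proved.

Let $P_k\to P$ be points of differentiability with $D\Hb(P_k)\to\rho$. By (i) and (S), there are dissipative
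Mather measures for $P_k$ with rotation vectors $D\Hb(P_k)$, all supported in one compact set.
By Corollary~\ref{crit}, any weak limit is a dissipative Mather measure for $P$, with rotation vector $\rho$.
Taking convex combinations we obtain (ii).

Finally, testing the equation at a maximum point of a solution gives $\Hb(P)\ge\min_xH(x,P)$.
Under the hypothesis of (iii), $\Hb(P)-\rho\cdot P$ therefore has a minimum point. There
$\rho\in D^-\Hb(P)$, and (i) applies.
\end{proof}

\section{Quasiconvex Hamiltonians}

We say that $H$ is \emph{quasiconvex} if $\{p:H(x,p)\le a\}$ is convex for all $x$ and $a$.
We shall use the graph selector theorem of Sikorav, Chaperon and Oh (see \cite[Section 2]{PPS}):
if $\Gamma\subset\X$ is the image of the zero section under a smooth Hamiltonian isotopy, there is a
Lipschitz function $f$ on $\T^n$ with $(x,Df(x))\in\Gamma$ for a.e.\ $x$. The idea of using it to keep a
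Lagrangian submanifold from being pushed below the critical level comes from \cite{PPS}.

\begin{thm}\label{qc}
Let $H\in C^1(\X)$ be quasiconvex and let $u$ be a solution of the cell problem.
Then $K_u$ carries an invariant Mather measure for $P$.
\end{thm}

\begin{proof}
We may assume $P=0$. Set $c:=\Hb(0)$ and $Z:=K_u\cap\{H=c\}$. By Lemma~\ref{sep}, applied to the linear space
of all $\cL(\phi,\kappa)$ with $\phi\in C^\infty_c(\X)$ and $\kappa\in\R$, it suffices to show that none of these
functions is strictly positive on $Z$. Indeed, the resulting measure then annihilates all of them, which gives
(b) and (1), and (c) follows from (1).

Suppose that $\cL(\phi,\kappa)>0$ on $Z$. Let $\Phi_t$ be the flow of $\dot x=-D_p\phi$, $\dot p=D_x\phi$, and set
$G_t(x,p):=\Phi_t(x,(1-\kappa t)p)$. Then
\[
H\circ G_t=H-t\,\cL(\phi,\kappa)+o(t)\qquad\text{uniformly on }K_u .
\]
By quasiconvexity, $H\le c$ on $K_u$. Considering separately a neighborhood of $Z$ and its complement, we find
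$t>0$ with $H\circ G_t<c$ on $K_u$. Hence $H\circ G_t\le c'$ on a neighborhood $W$ of $K_u$, for some $c'<c$.

Let $u_\varepsilon$ be a mollification of $u$. Since $K_u$ is compact with convex fibers, the graph of
$Du_\varepsilon$ lies in $W$ for small $\varepsilon$. Its image under $G_t$ is
$\Gamma=\Phi_t(\mathrm{graph}\,(1-\kappa t)Du_\varepsilon)$, which is Hamiltonian isotopic to the zero section and
contained in $\{H\le c'\}$. A graph selector $f$ of $\Gamma$ satisfies $H\le c'$ on $\Sigma_f$, hence on $K_f$ by
quasiconvexity. So $f$ is a subsolution with constant $c'<c$, which contradicts \eqref{touch} for the pair $f,u$.
\end{proof}

\section{Examples}\label{Ex}

The following examples delimit the previous results. In all of them $P=0$. We denote by
$g:\R\to[0,\infty)$ a smooth, even, convex, superlinear function that vanishes exactly on $[-1,1]$.

\subsection{Two and three solutions}\label{exTwo}

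Let $n=1$ and $H=g(p)$. Every $1$-Lipschitz function on $\T$ is a solution. For $u=0$ and
$v=\mathrm{dist}(\cdot,\mathbb Z)$ we have $\Sigma_u\cap\Sigma_v=\emptyset$, so convex hulls are needed in
Theorem~\ref{comp}. The solutions $u_1,u_2,u_3$ with derivatives $0$, $\sin2\pi x$ and $\cos2\pi x$ satisfy
$K_{u_1}\cap K_{u_2}\cap K_{u_3}=\emptyset$. Thus three solutions need not share a measure.

\subsection{A rotation vector not attained on $\Sigma_u$}

Let $n=2$, and let $H=H(p)$ be smooth and superlinear, with $H=p_2(1-p_1^2)$ for $|p|\le2$.
Then $\Hb=H$ and $D\Hb(0)=(0,1)$. The function $u=\mathrm{dist}(x_1,\mathbb Z)$ is a solution, because $H$ vanishes
on $[-1,1]\times\{0\}$. On $\Sigma_u$ we have $p=(\pm1,0)$ and $D_pH=0$, so every measure on $\Sigma_u$ has rotation
vector zero. Hence $K_u$ cannot be replaced by $\Sigma_u$ in Theorem~\ref{rot}(i).

\subsection{A convex Hamiltonian with no invariant Mather measure on $\Sigma_u$}

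Let $n=1$ and
\[
H(x,p)=g(p)-p\sin2\pi x-\sin^2\pi x .
\]
For $0<x<1$ the function $H(x,\cdot)$ has two simple zeros $p_-(x)<0<p_+(x)$, and $p_-(1-x)=-p_+(x)$.
On $(0,1/2)$ we have $H(x,1)<0$, so $p_+>1$ there, and $p_+(0^+)=1$. Define the periodic function $u$ by
$u'=p_+$ on $(0,1/2)$ and $u'=p_-$ on $(1/2,1)$. It is a solution with $\Hb(0)=0$, since $H\le0$ on
$D^+u(1/2)$ and $H(0,\cdot)\ge0$. Moreover $\Sigma_u(0)=\{-1,1\}$.

On $\{H=0\}$, convexity gives $pH_p\ge H(x,p)-H(x,0)=\sin^2\pi x$. By (b), every Mather measure is supported in
$\{0\}\times[-1,1]$. There $\{p^2/2,H\}=-2\pi p^2$, so the only invariant one is $\delta_{(0,0)}$, and
$(0,0)\notin\Sigma_u$. Hence $K_u$ cannot be replaced by $\Sigma_u$ in Theorem~\ref{qc}.

\subsection{Continuous solutions}\label{exLip}

Let $n=2$ and $\omega=(1,\alpha)$, with $\alpha$ a Liouville number. Choose $k_j\in\mathbb Z^2\setminus\{0\}$ with
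$|k_{j+1}|\ge2|k_j|$ and $|\omega\cdot k_j|\le|k_j|^{-j}$. The function
\[
u(x):=\sum_j|k_j|^{-1/2}\cos(2\pi k_j\cdot x)
\]
is continuous, and $f:=-\omega\cdot Du$, computed term by term, is smooth. By stability, $u$ is a continuous
viscosity solution for $H=\omega\cdot p+f(x)$, with $c=0$.

Suppose that $\mu$ is a dissipative measure. Then $\int\{\phi,H\}\,d\mu=0$ whenever $\phi$ is affine in $p$.
Let $\eta=e^{2\pi ik\cdot x}$ with $k\ne0$. The choice $\phi=\eta$ shows that $\mu$ projects to Lebesgue measure.
The choices $\phi=\eta p_1$ and $\phi=\eta p_2$ then give
\[
2\pi i\,(\omega\cdot k)\int\eta\,p\,d\mu=\int_{\T^2}\eta\,Df\,dx,
\qquad\text{that is,}\qquad\int\eta\,p\,d\mu=-2\pi ik\int_{\T^2}\eta\,u\,dx .
\]
For $k=k_j$ the last term has modulus $\pi|k_j|^{1/2}\to\infty$, while $\int|p|\,d\mu<\infty$.
So no dissipative measure exists, and Theorem~\ref{main} fails for continuous solutions.

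\section{A one dimensional example with two atoms in one fiber}\label{counter}

We conclude with an explicit Hamiltonian for which both the closure and the dissipation in
Theorem~\ref{main} are unavoidable, for a whole interval of values of $P$. Let $n=1$ and
\[
h(x,p):=(p-\cos\pi x)^2-\sin\pi x,\qquad H(x,p):=h(x,p)\,h(x+1,p).
\]
Then $H$ is analytic, $1$-periodic in $x$ and coercive, and it satisfies \eqref{H3}.
For $x\in[0,1]$ set $s(x):=\sqrt{\sin\pi x}$, and let $a:=\int_0^1s\,dx$.

\begin{prop}
Let $|P|<a$. Every Mather measure for $P$ is supported in $\{(0,1),(0,-1)\}$ and is not invariant, and no
solution of the cell problem is differentiable at $x=0$. The only dissipative Mather measure for $P$ is
\[
\mu=\tfrac12\big(\delta_{(0,1)}+\delta_{(0,-1)}\big),
\qquad\text{with}\qquad m=2\pi\,\delta_0(dx)\otimes\mathbf 1_{[-1,1]}(p)\,dp .
\]
\end{prop}

\begin{proof}
For $0<x<1$ the factor $h(x+1,p)$ is positive, so $H(x,p)$ has the sign of $|p-\cos\pi x|-s(x)$.
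Also, $H(0,p)=(p^2-1)^2$. Choose $x_0\in(0,1)$ with $\int_0^{x_0}s-\int_{x_0}^1s=P$, and define a periodic $u$ by
\[
P+u'=\cos\pi x+s\quad\text{on }(0,x_0),\qquad P+u'=\cos\pi x-s\quad\text{on }(x_0,1).
\]
At $x_0$ the function $P+u'$ jumps down across an interval where $H\le0$. At $0$ it jumps up from $-1$ to $1$,
and $H(0,\cdot)\ge0$. Hence $u$ is a solution and $\Hb(P)=0$. Every solution $v$ satisfies
$|P+v'-\cos\pi x|\le s$ a.e.\ in $(0,1)$, so its one sided derivatives at $0$ are $\pm1-P$.

Let $\mu$ be a Mather measure for $P$. The function $w:=\cos\pi x+(P/a)s$ on $(0,1)$, extended periodically, has
mean $P$. Its mollifications $w_\varepsilon$ are therefore of the form $P+\psi'$ with $\psi\in C^1(\T)$, and
(b) and (c) give $\int(p-w_\varepsilon)H_p\,d\mu=0$. Since $H_p(0,\pm1)=0$, dominated convergence yields
\[
\int_{\{x\ne0\}}(p-w(x))\,H_p\,d\mu=0 .
\]
At the points $p=\cos\pi x\pm s(x)$, $0<x<1$, the integrand equals $2s^2(1\mp P/a)\,h(x+1,p)>0$.
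Hence $\mu=\theta\delta_{(0,1)}+(1-\theta)\delta_{(0,-1)}$ for some $\theta\in[0,1]$.
As $H_x(0,\pm1)=\mp4\pi$,
\[
\int\{\phi,H\}\,d\mu=-4\pi\theta\,\phi_p(0,1)+4\pi(1-\theta)\,\phi_p(0,-1).
\]
For $\phi=p^2/2$ this equals $-4\pi$, so $\mu$ is not invariant. If $\mu$ is dissipative, \eqref{ineq} with
$\phi=\pm p$ forces $\theta=1/2$. The right-hand side is then $-2\pi\int_{-1}^1\phi_{pp}(0,p)\,dp$, which
gives $m$.
\end{proof}

In this example a stationary process as in Theorem~\ref{dyn} is easy to describe: the position stays at $0$,
and the momentum switches between $1$ and $-1$ at rate $2\pi$.

\begin{thebibliography}{CGT11}

\bibitem[Bar91]{Bar} G.~Barles. A weak Bernstein method for fully nonlinear elliptic equations.
\emph{Differential Integral Equations}, 4:241--262, 1991.

\bibitem[CGT11]{CGT} F.~Cagnetti, D.~Gomes, and H.~V. Tran. Aubry--Mather measures in the nonconvex setting.
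\emph{SIAM J. Math. Anal.}, 43:2601--2629, 2011. arXiv:1005.1317.

\bibitem[CL83]{CL} M.~G. Crandall and P.-L. Lions. Viscosity solutions of Hamilton--Jacobi equations.
\emph{Trans. Amer. Math. Soc.}, 277:1--42, 1983.

\bibitem[Cla83]{Cl} F.~H. Clarke. \emph{Optimization and Nonsmooth Analysis}. Wiley, 1983.

\bibitem[EG01]{EG} L.~C. Evans and D.~Gomes. Effective Hamiltonians and averaging for Hamiltonian dynamics~I.
\emph{Arch. Ration. Mech. Anal.}, 157:1--33, 2001.

\bibitem[EK86]{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}.
Wiley, 1986.

\bibitem[Eva10]{Ev} L.~C. Evans. Adjoint and compensated compactness methods for Hamilton--Jacobi PDE.
\emph{Arch. Ration. Mech. Anal.}, 197:1053--1088, 2010.

\bibitem[Fat]{F} A.~Fathi. \emph{Weak KAM Theorem in Lagrangian Dynamics}. Lecture notes, preliminary version~10.

\bibitem[For51]{Fo} M.~K. Fort. Points of continuity of semi-continuous functions.
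\emph{Publ. Math. Debrecen}, 2:100--102, 1951.

\bibitem[GV17]{GV} E.~Guerra-Velasco. Mather measures for space-time periodical nonconvex Hamiltonians.
arXiv:1702.08612.

\bibitem[Hoc17]{Ho} A.~Hochart. An accretive operator approach to ergodic zero-sum stochastic games.
arXiv:1708.05632.

\bibitem[IMT17]{IMT} H.~Ishii, H.~Mitake, and H.~V. Tran. The vanishing discount problem and viscosity Mather
measures. Part~1: The problem on a torus. \emph{J. Math. Pures Appl.}, 108:125--149, 2017.

\bibitem[Ken74]{Ke} P.~S. Kenderov. The set-valued monotone mappings are almost everywhere single-valued.
\emph{C. R. Acad. Bulgare Sci.}, 27:1173--1175, 1974.

\bibitem[LPV87]{LPV} P.-L. Lions, G.~Papanicolaou, and S.~R.~S. Varadhan. Homogenization of Hamilton--Jacobi
equations. Unpublished manuscript, 1987.

\bibitem[Ma\~n96]{Man} R.~Ma\~n\'e. Generic properties and problems of minimizing measures of Lagrangian systems.
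\emph{Nonlinearity}, 9:273--310, 1996.

\bibitem[Mat91]{Mat} J.~N. Mather. Action minimizing invariant measures for positive definite Lagrangian systems.
\emph{Math. Z.}, 207:169--207, 1991.

\bibitem[MT18]{MT} H.~Mitake and H.~V. Tran. On uniqueness sets of additive eigenvalue problems and applications.
arXiv:1801.05081.

\bibitem[MZ84]{MZ} P.-A. Meyer and W.~A. Zheng. Tightness criteria for laws of semimartingales.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 20:353--372, 1984.

\bibitem[PPS03]{PPS} G.~P. Paternain, L.~Polterovich, and K.~F. Siburg. Boundary rigidity for Lagrangian
submanifolds, non-removable intersections, and Aubry--Mather theory. \emph{Mosc. Math. J.}, 3:593--619, 2003.

\bibitem[RY99]{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\bibitem[Str65]{St} V.~Strassen. The existence of probability measures with given marginals.
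\emph{Ann. Math. Statist.}, 36:423--439, 1965.

\bibitem[Vic14]{Vic} N.~Vichery. Spectral invariants towards a non-convex Aubry--Mather theory. arXiv:1403.2058.

\bibitem[Vit18]{Vit} C.~Viterbo. Non-convex Mather's theory and the Conley conjecture on the cotangent bundle of the
torus. arXiv:1807.09461.

\end{thebibliography}

\end{document}
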